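\documentclass[11pt,reqno,a4paper,twoside]{amsart}

\usepackage[sc]{mathpazo}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[british]{babel}

\setlist[enumerate,1]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hodge}{\mathop{}\!{*}}
\newcommand{\any}{\,\cdot\,}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\Span}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

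\begin{document}

\title{Orbit spaces of toric \( \G_2 \)-manifolds via covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Madsen and Swann that the
  multi-moment maps of a toric \( \G_2 \)-manifold induce a local
  homeomorphism from the full orbit space to~\( \bR^4 \).
  The singular orbits are sent into straight lines, and the complement
  of finitely many concurrent lines in a four-ball is simply
  connected.
  A covering space argument then takes the place of all estimates near
  the singular orbits.
  We also recover the trivalent graph formed by these orbits.
\end{abstract}

\maketitle

\begin{center}
  \begin{minipage}{0.8\linewidth}
    \small \tableofcontents
  \end{minipage}
\end{center}

\section{Introduction}
\label{sec:intro}

In the Gibbons-Hawking description~\cite{GH} of a hyperK\"ahler
four-manifold with circle symmetry, the moment maps serve as
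coordinates on the orbit space.
Topologically they continue to do so at the fixed points, as
Bielawski~\cite{Bielawski} showed in the wider setting of hypertoric
manifolds.

Madsen and Swann~\cite{MS-G2} found the corresponding picture for
holonomy~\( \G_2 \).
A toric \( \G_2 \)-manifold~\( M \) carries an action of~\( T^3 \)
with multi-moment maps \( (\nu,\mu)\colon M\to\bR^3\times\bR \).
Their main result \cite[Thm.~4.5]{MS-G2} is that \( (\nu,\mu) \)
induces a local homeomorphism \( M/T^3\to\bR^4 \), so that
\( M/T^3 \) is homeomorphic to a smooth four-manifold.
Inside it, the singular orbits form a trivalent graph with straight
edges.

The difficulty lies at the singular orbits, where the derivative of
\( (\nu,\mu) \) drops rank.
The proof in~\cite{MS-G2} first treats two flat models, and compares a
general structure with these using derivatives of order up to four.
Schwarz's theorem on smooth invariants~\cite{Schwarz} turns the
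comparison into estimates on a semi-algebraic set.
Injectivity at a vertex of the graph is then obtained by deforming to
the flat structure and following the Brouwer degree, and invariance of
domain completes the argument.
The \( \Spin(7) \) version of the theorem is reduced to the same
analysis in~\cite{MS-Spin7}.
A direct derivation of the graph was given later in
\cite[\S2.1]{MS-larger}, but for the local homeomorphism we know of no
other approach.

Here we prove the theorem without any of these steps, using two simple
geometric facts.
The first, recalled in~\S\ref{sec:actions}, is that \( (\nu,\mu) \)
has rank four on the free orbits.
The second, shown in~\S\ref{sec:singular}, is that near any given
orbit the singular orbits form at most three rays, each mapped
injectively into a straight line.
We take both facts from \cite[\S2.2]{MS-G2} and
\cite[\S2.1]{MS-larger}, and include their proofs.

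The new argument is in~\S\ref{sec:orbit-space}.
The two facts imply that the fibres of the induced map are countable,
so a fibre misses the boundary of a suitable small tube about a
singular orbit.
This gives a neighbourhood that is mapped properly to a ball.
Off the straight lines the map is a covering, and there is only one
sheet because the lines have codimension three.
It follows that the map is open, and then that it is locally
injective.
We do not need to know beforehand that \( M/T^3 \) is a manifold.

The topological ideas come from the theory of branched covers.
The neighbourhoods we use are the normal neighbourhoods of that
theory, cf.~\cite[Lem.~5.1]{Vaisala}, and it is classical to study
branching through the fundamental group of the complement of the
branch values, see \cite{Church-H,Aaltonen-P}.
There the maps are assumed to be open from the outset, whereas for us
openness is part of the problem.
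We therefore argue directly, and no result of that theory is needed.

\section{Multi-Hamiltonian three-torus actions}
\label{sec:actions}

Throughout, \( M \) is a connected seven-manifold with a
\( \G_2 \)-structure~\( \varphi \).
Thus each tangent space has an \emph{adapted} basis
\( E_1,\dots,E_7 \), orthonormal for the associated metric~\( g \), in
which
\begin{align*}
  \varphi
  &= e^{123}-e^1(e^{45}+e^{67})-e^2(e^{46}+e^{75})-e^3(e^{47}+e^{56}),\\
  \Hodge\varphi
  &= e^{4567}-e^{23}(e^{45}+e^{67})-e^{31}(e^{46}+e^{75})
    -e^{12}(e^{47}+e^{56}).
\end{align*}
The cross-product is defined by \( g(u\times v,w)=\varphi(u,v,w) \).
We use the following standard linear algebra, see \cite{Bryant} and
\cite[\S IV]{Harvey-L}.
\begin{enumerate}[label=(\alph*)]
\item\label{it:rank} The group \( \G_2\subset\SO(7) \) is compact of
  rank two.
  It is transitive on the orthonormal triples \( u,v,w \) with
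  \( \varphi(u,v,w)=0 \).
\item\label{it:su3} The subgroup fixing a unit vector~\( u \) is
  \( \SU(3) \).
  It acts in the standard way on \( u^\perp=\bC^3 \), where
  \( iv=u\times v \).
\item\label{it:su2} The subgroup fixing two linearly independent
  vectors \( u,v \) is \( \SU(2) \).
  It acts trivially on the three-dimensional space
  \( \Span{u,v,u\times v} \) and in the standard way on the orthogonal
  complement~\( \bC^2 \).
\end{enumerate}

Suppose \( T^3 \) acts effectively on~\( M \) preserving
\( \varphi \).
We write \( U_1,U_2,U_3 \) both for a basis of the Lie
algebra~\( \lt^3 \) and for the corresponding Killing vector fields.

\begin{definition}[{\cite[Def.~3.1]{MS-G2}}]
  We call \( (M,\varphi) \) a \emph{toric \( \G_2 \)-manifold} if
  \( \varphi \) and \( \Hodge\varphi \) are closed and there are
  invariant functions \( \nu=(\nu_1,\nu_2,\nu_3) \) and~\( \mu \), the
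  \emph{multi-moment maps}, with
  \begin{equation}
    \label{eq:mmm}
    d\nu_i=\varphi(U_j,U_k,\any),\qquad
    d\mu=\Hodge\varphi(U_1,U_2,U_3,\any)
  \end{equation}
  for each cyclic permutation \( (ijk) \) of \( (123) \).
\end{definition}

From now on \( M \) is toric.
Invariantly, \( \nu \) and \( \mu \) take values in
\( \Lambda^2(\lt^3)^* \) and \( \Lambda^3(\lt^3)^* \), so a change of
basis transforms each of them by an invertible linear map.
A basis is \emph{integral} if it identifies \( T^3 \) with
\( (\bR/2\pi\bZ)^3 \).
Slopes in \( \bR^3 \) always refer to an integral basis; whether a
vector is integral, or primitive, does not depend on which one.

Let \( \pi\colon M\to X=M/T^3 \) be the projection and let
\begin{equation*}
  f\colon X\to\bR^4,\qquad f\circ\pi=(\nu,\mu),
\end{equation*}
be the induced continuous map.
As the orbit space of a compact group acting on a manifold, \( X \) is
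Hausdorff, second countable and locally connected.

\begin{lemma}
  \label{lem:stab}
  Let \( p\in M \) have stabiliser~\( H \), and let
  \( N\subset T_pM \) be the normal space to the orbit.
  If \( \dim H=0 \), then \( H \) is trivial and \( (d\nu,d\mu) \) has
  rank four at~\( p \).  Otherwise, either
  \begin{enumerate}
  \item\label{it:edge} \( H\cong S^1 \) acts on \( N=\bR\oplus\bC^2 \)
    as the diagonal torus of\/ \( \SU(2) \), or
  \item\label{it:vertex} \( H\cong T^2 \) acts on \( N=\bC^3 \) as the
    diagonal torus of\/ \( \SU(3) \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  An isometry of a connected manifold is determined by its value and
  derivative at one point, so \( H \) acts faithfully on \( T_pM \).
  It is thus a closed Abelian subgroup of~\( \G_2 \), and
  \( k=\dim H\leqslant2 \).
  Since \( T^3 \) is Abelian, \( H \) fixes every vector in the
  \( (3-k) \)-dimensional tangent space to the orbit.

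  If \( k=0 \), choose the \( U_i \) orthonormal at~\( p \).
  Invariance of \( \nu_3 \) gives
  \( \varphi(U_1,U_2,U_3)=d\nu_3(U_3)=0 \), so by~\ref{it:rank} they
  are the vectors \( E_5,E_6,E_7 \) of an adapted basis.
  Now \eqref{eq:mmm} reads
  \( (d\nu,d\mu)_p=-(e^1,e^2,e^3,e^4) \), which has rank four.
  The group \( H \) fixes these four covectors as well as
  \( E_5,E_6,E_7 \), so is trivial.

  If \( k=1 \) or~\( 2 \), then \( H\subset\SU(k+1) \) by
  \ref{it:su2} or~\ref{it:su3}.
  Commuting unitary matrices are simultaneously diagonalisable, so we
  may take \( H \) to lie in the diagonal torus.
  This torus is connected of dimension~\( k \), and hence
  equals~\( H \).
\end{proof}

We call an orbit \emph{regular} if it is free, and \emph{singular}
otherwise.
By Lemma~\ref{lem:stab}, the regular orbits fill an open set
\( M_0\subset M \) on which \( (\nu,\mu) \) is a submersion.
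Hence \( f \) is a local diffeomorphism on the four-manifold
\( M_0/T^3 \).

\section{Images of the singular orbits}
\label{sec:singular}

Fix a point \( p \) on a singular orbit \( x=\pi(p) \), with \( H \)
and \( N \) as above, and let \( N_\varepsilon\subset N \) be the open
ball of radius~\( \varepsilon \).
For small \( \varepsilon \), the slice theorem \cite[\S VI.2]{Bredon}
says that \( [a,v]\mapsto a\cdot\exp_p(v) \) is an equivariant
diffeomorphism from \( T^3\times_HN_\varepsilon \) onto an open
neighbourhood of the orbit.
Thus \( x \) has an open neighbourhood \( Y=N_\varepsilon/H \)
in~\( X \), which we call a \emph{tube}.
The norm on \( N \) induces a continuous function
\( r\colon Y\to[0,\varepsilon) \).
The sets \( \{r\leqslant\rho\} \), for \( 0<\rho<\varepsilon \), are
compact and form a neighbourhood base at~\( x \).

The stabiliser of \( \exp_p(v) \) is the stabiliser of \( v \)
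in~\( H \).
It is non-trivial exactly when \( v \) lies in the summand \( \bR \)
in case~\ref{it:edge}, or in one of the complex coordinate axes in
case~\ref{it:vertex}.
In particular, the singular orbits in \( \pi^{-1}(Y) \) make up a
union of one or three closed submanifolds, each of dimension three.

\subsection{Edges}
\label{sec:edges}

Let \( v_j \) run over the two unit vectors of \( \bR \) in
case~\ref{it:edge}, and over the standard basis of \( \bC^3 \) in
case~\ref{it:vertex}.
The singular orbits in \( Y \) are precisely those of the points on
the geodesic rays
\begin{equation*}
  \gamma_j(t)=\exp_p(tv_j),\qquad 0\leqslant t<\varepsilon.
\end{equation*}
For \( t>0 \), the stabiliser of \( \gamma_j(t) \) is a
circle~\( H_j \) independent of~\( t \).

\begin{lemma}
  \label{lem:ray}
  The map \( (\nu,\mu)\circ\gamma_j \) is injective.
  Its image lies in a straight line of rational slope on which
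  \( \mu \) is constant.
\end{lemma}

\begin{proof}
  Choose an integral basis in which \( U_3 \) generates~\( H_j \).
  Then \( U_3 \) vanishes along~\( \gamma_j \), so by~\eqref{eq:mmm}
  the functions \( \nu_1 \), \( \nu_2 \) and \( \mu \) are constant
  there.

  For \( t>0 \), the vectors \( U_1,U_2 \) are linearly independent at
  \( \gamma_j(t) \), and by~\ref{it:su2} the tangent vectors fixed by
  \( H_j \) are those in \( \Span{U_1,U_2,U_1\times U_2} \).
  The unit vector \( \gamma_j'(t) \) is one of them.
  It is orthogonal to \( U_1 \) and~\( U_2 \), because the inner
  product of a Killing field with the velocity of a geodesic is
  constant, and \( v_j\in N \).
  So \( \gamma_j' \) is a multiple of \( U_1\times U_2 \), and
  \begin{equation*}
    (\nu_3\circ\gamma_j)'=g(U_1\times U_2,\gamma_j')
    =\pm\norm{U_1\times U_2}\neq0.
  \end{equation*}
  Hence \( \nu_3\circ\gamma_j \) is strictly monotone on
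  \( [0,\varepsilon) \).
\end{proof}

\subsection{Vertices}
\label{sec:vertices}

Although it is not required in~\S\ref{sec:orbit-space}, we complete
the description of the singular set given in \cite[Lem.~4.4]{MS-G2}.

\begin{proposition}
  \label{prop:graph}
  The singular orbits form a trivalent graph in \( X \), whose
  vertices are the orbits with stabiliser~\( T^2 \).
  The function \( \mu \) is constant on each component, and
  \( \nu \) maps each edge injectively into a straight line of
  rational slope.
  At each vertex, the three outgoing primitive integral slope vectors
  sum to zero; in particular they are coplanar.
\end{proposition}

\begin{proof}
  In case~\ref{it:edge} the two rays form a single geodesic, and the
  computation in Lemma~\ref{lem:ray} is also valid at \( t=0 \).
  So the orbits with circle stabiliser form a one-manifold.
  On each of its components the stabiliser is constant and, in the
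  basis used above, \( \nu_1,\nu_2,\mu \) are constant while
  \( \nu_3 \) is a coordinate.
  In case~\ref{it:vertex} three rays meet at~\( x \), and it only
  remains to find their directions.

  Choose an integral basis in which \( U_2 \) and \( U_3 \) generate
  \( H \) and act on \( \bC^3 \) as \( \diag(ia_1,ia_2,ia_3) \) and
  \( \diag(ib_1,ib_2,ib_3) \), with \( a=(1,0,-1) \) and
  \( b=(0,1,-1) \).
  We take \( u=(U_1)_p/c \) in~\ref{it:su3}, where
  \( c=\norm{(U_1)_p} \), so that
  \( \varphi(U_1,iv_j,v_j)=-c \) at~\( p \).
  By equivariance of \( \exp_p \), along \( \gamma_j \) we have
  \( U_2/t\to ia_jv_j \) and \( U_3/t\to ib_jv_j \) as
  \( t\searrow0 \).
  Therefore \eqref{eq:mmm} gives
  \begin{equation*}
    \lim_{t\searrow0}\frac1t(\nu\circ\gamma_j)'(t)=c\,(0,b_j,-a_j).
  \end{equation*}
  The three segments thus leave \( \nu(p) \) in the directions
  \( (0,0,-1) \), \( (0,1,0) \) and \( (0,-1,1) \), which are
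  primitive and sum to zero.
\end{proof}

\section{The orbit space}
\label{sec:orbit-space}

We will use two elementary facts from topology.
Firstly, removing a closed submanifold of codimension at least two
from a non-empty connected manifold leaves a non-empty connected
manifold.
Secondly, a proper local homeomorphism between non-empty connected
manifolds is a covering map.

Let \( x \) be a singular orbit with tube~\( Y \), and add constants
to the multi-moment maps so that \( f(x)=0 \).
By Lemma~\ref{lem:ray}, \( x \) is the only singular orbit in \( Y \)
on which \( f \) vanishes, and \( f \) maps all singular orbits in
\( Y \) into a union~\( L \) of at most three lines through~\( 0 \).

\begin{proposition}
  \label{prop:one-sheet}
  There are arbitrarily small open neighbourhoods \( W\subset Y \)
  of~\( x \) such that \( D=f(W) \) is an open ball centred
  at~\( 0 \), and each point of \( D\setminus L \) has exactly one
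  preimage in~\( W \).
\end{proposition}

\begin{proof}
  We begin by making \( f \) proper.
  As \( f \) is locally injective on the regular orbits, its regular
  zeros form a discrete, hence countable, set.
  So \( f \) has only countably many zeros in~\( Y \), and there are
  arbitrarily small \( \rho\in(0,\varepsilon) \) for which it has none
  on the compact set \( \{r=\rho\} \).
  Fix such a \( \rho \) and an open ball \( D \) centred at \( 0 \)
  that is disjoint from \( f(\{r=\rho\}) \).  The set
  \begin{equation*}
    O=\{r<\rho\}\cap f^{-1}(D)=\{r\leqslant\rho\}\cap f^{-1}(D)
  \end{equation*}
  is open by the first description, and \( f\colon O\to D \) is proper
  by the second.
  Let \( W \) be the component of \( O \) containing~\( x \).
  It is open and closed in~\( O \), so \( f\colon W\to D \) is proper
  too.

  Now put \( W'=W\setminus f^{-1}(L) \).
  This set consists of regular orbits, so
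  \begin{equation}
    \label{eq:cover}
    f\colon W'\to D\setminus L
  \end{equation}
  is a proper local homeomorphism of four-manifolds.

  We claim that \( W' \) is non-empty and connected.
  The seven-manifold \( \pi^{-1}(W) \) is connected, since \( W \) and
  \( T^3 \) are.
  To obtain \( \pi^{-1}(W') \) from it, first remove the singular
  orbits, which make up at most three closed submanifolds of
  codimension four.
  On what remains \( (\nu,\mu) \) is a submersion, so the preimage of
  each line of \( L \) is a closed submanifold of codimension three.
  Removing these in turn proves the claim.

  On the other hand, \( D\setminus L \) is the product of an interval
  with the complement of a finite set in~\( S^3 \), so it is connected
  and simply connected.
  Thus \eqref{eq:cover} is a connected covering of a simply connected
  space, and so a bijection.
  Finally, \( f(W) \) is closed in~\( D \), by properness, and
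  contains the dense subset \( D\setminus L \).  Hence \( f(W)=D \).
\end{proof}

The theorem of Madsen and Swann is now a few lines away.

\begin{theorem}
  \label{thm:homeo}
  For any toric \( \G_2 \)-manifold \( (M,\varphi) \), the map
  \( f\colon M/T^3\to\bR^4 \) induced by \( (\nu,\mu) \) is a local
  homeomorphism.
  Consequently, \( M/T^3 \) is homeomorphic to a smooth four-manifold.
\end{theorem}

\begin{proof}
  We know that \( f \) is a local homeomorphism at regular orbits.
  By Proposition~\ref{prop:one-sheet}, it also sends every
  neighbourhood of a singular orbit to a neighbourhood of the image
  point.  So \( f \) is an open map.

  Let \( x \) be singular, and take \( W \), \( D \) and \( L \) as in
  Proposition~\ref{prop:one-sheet}.
  Suppose two distinct points of \( W \) have the same image, and
  choose disjoint open neighbourhoods \( A,B\subset W \) of them.
  Then \( f(A)\cap f(B) \) is a non-empty open subset of~\( D \), so
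  contains a point outside~\( L \).
  This point has two preimages in~\( W \), which is a contradiction.
  Thus \( f\colon W\to D \) is a continuous open bijection, that is, a
  homeomorphism.

  The restrictions of \( f \) therefore provide an atlas on the second
  countable Hausdorff space \( M/T^3 \).
  All its transition maps are the identity, so it is a smooth atlas.
\end{proof}

\begin{remark}
  Closedness of \( \varphi \) and \( \Hodge\varphi \) has not been
  used.
  Proposition~\ref{prop:graph} and Theorem~\ref{thm:homeo} therefore
  hold for any \( \G_2 \)-structure on a connected manifold with an
  effective \( T^3 \)-symmetry, provided there are invariant functions
  satisfying~\eqref{eq:mmm}.
\end{remark}

\end{document}
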